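# A short proof of the sharp Poincaré inequality under Curvature-Dimension-Diameter conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Calderon determined the best lower bound on the Poincaré constant of a convex weighted Riemannian manifold satisfying $CDD(K,N,D)$, including negative effective dimension and the anomalous range $N\in(-1,0]$. His proof combines Klartag's localization theorem, a classification of extreme points of a class of measures, and perturbation theory for Sturm–Liouville problems. We prove the full theorem without these tools. On a compact manifold, the maximum of $|\nabla u|$ over the level sets of an eigenfunction $u$ already defines a 1-dimensional $CDD(K,N,D)$ problem with the same eigenvalue. A Sturm comparison replaces this problem by a model, and a reflection argument identifies the worst model. Non-compact manifolds are treated by a direct estimate of $|\nabla u|^2-\kappa u^2$.

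## 1. Introduction

### 1.1 Curvature-Dimension-Diameter conditions

Let $(M^n,g)$ be a smooth, connected, complete Riemannian manifold, possibly with boundary, whose interior is geodesically convex. Let $\mu=e^{-V}\mathrm{vol}_g$ be a finite measure, with $V\in C^\infty(M)$. As in [C], the triple $(M,g,\mu)$ is called a convex weighted Riemannian manifold (CWRM). It satisfies $CD(K,N)$ if
$$\mathrm{Ric}_N:=\mathrm{Ric}+\mathrm{Hess}\,V-\frac{dV\otimes dV}{N-n}\ \ge\ Kg .$$
The last term is dropped when $N=\infty$, and $N=n$ requires $V$ to be constant. The condition $CDD(K,N,D)$ adds the requirement $\operatorname{diam}M\le D$. The Poincaré constant is
$$\Lambda(M):=\inf\left\{\frac{\int|\nabla f|^2d\mu}{\int f^2d\mu}:\ 0\not\equiv f\in C_c^\infty(M),\ \int f\,d\mu=0\right\},$$
where supports may meet $\partial M$. For an interval $I$, we write $\Lambda(J,I)$ for the Poincaré constant of the measure $J1_I\,dx$ on $\mathbb R$.

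### 1.2 Comparison with 1-dimensional problems

Throughout, $K\in\mathbb R$, $D\in(0,\infty]$, and $N\in(-\infty,0]\cup[n,\infty]$ with $N\ne1$. Put
$$\theta:=\frac1{N-1},\qquad \delta:=\theta K,\qquad l:=\begin{cases}\pi/\sqrt\delta&\delta>0,\\ \infty&\delta\le0,\end{cases}$$
with $\theta=0$ for $N=\infty$. Let $s_\delta$ solve $s''+\delta s=0$, $s(0)=0$, $s'(0)=1$, and let $c_\delta:=s_\delta'$. The two relevant densities are
$$J_0:=c_\delta^{N-1}\ \text{ on }(-\tfrac l2,\tfrac l2),\qquad J_1:=s_\delta^{N-1}\ \text{ on }(0,l),$$
where $J_0:=e^{-Kx^2/2}$ if $N=\infty$.

Kröger [Kr] and Bakry–Qian [BQ] showed that for compact manifolds and $N>1$ the extremal density is $J_0$. This contains the estimates of Lichnerowicz [L] and Zhong–Yang [ZY]. The Lichnerowicz estimate was extended to $N<0$ in [KM, O]. The complete answer is the main theorem of [C], stated there as Theorem 1.1.5 and, in detail, as Theorem 5.2.1.

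**Theorem 1.1 (Calderon).** *Every CWRM satisfying $CDD(K,N,D)$ has $\Lambda(M)\ge\lambda_{K,N,D}$, where $\lambda_{K,N,D}$ is given by the following table.*

| | $N\le-1$ or $N>1$ | $-1\le N\le0$ |
|---|---|---|
| $D<l$ | $\Lambda(J_0,[-\frac D2,\frac D2])$ | $\lim_{\epsilon\to0+}\Lambda(J_1,[\epsilon,\epsilon+D])$ |
| $D\ge l,\ K>0$ | $\Lambda(J_0,(-\frac l2,\frac l2))=\frac{KN}{N-1}$ | $\lim_{\epsilon\to0+}\Lambda(J_1,[\epsilon,\infty))=\frac{K(1-N)}4$ |
| $D\ge l,\ K\le0$ | $0$ | $0$ |

*Here $\frac{KN}{N-1}$ means $K$ if $N=\infty$. The upper left entry equals $\pi^2/D^2$ when $K=0$, and $\lambda_{K,N,D}>0$ whenever $K>0$. All the bounds are sharp.*

**Remarks about Theorem 1.1.**

1. As in [C], sharpness means that $\lambda_{K,N,D}$ is the infimum of $\Lambda(M)$ over all CWRMs satisfying $CDD(K,N,D)$. The infimum is approached by weighted intervals.
2. In [C] a positive $N$ must be at least $2$. The present proof does not need this.
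3. For $N\in[-1,0]$ and $K>0$, the table in [C] records only that the limit is positive. The value $K(1-N)/4$ comes out of our proof. It agrees with the spectral gap of E. Milman's model density $\cosh^{N-1}$ [M], computed in another variable in [BJM].

### 1.3 The method and its origins

The only proof of the whole theorem that we know of is the original one. It passes to dimension 1 by the localization theorem [Kl], which rests on optimal transport. It then builds a weakly closed class of non-smooth measures and classifies its extreme points, following [FG]. Finally it varies the parameters of the resulting Sturm–Liouville problems. Short proofs by two-point maximum principles exist for compact manifolds with $N=n$ or $N=\infty$ [AC, AN, ZW]. They compare with $J_0$ on a symmetric interval, and that bound is false for $N\in(-1,0]$.

Apart from textbook analysis and Riemannian geometry, our proof needs only the Bochner formula. No result of [C] or [Kl] is used. We do not reprove the other results of [C], which concern extreme points and the $p$-Poincaré and log-Sobolev inequalities.

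Several of the ideas come from earlier work.

- The maximum principle for $|\nabla u|^2-\varphi(u)^2$ is due to Li–Yau [LY] and Kröger [Kr]. In [Kr, BQ], $\varphi$ comes from a model eigenfunction whose range must first be matched to that of $u$. We take instead the smallest admissible $\varphi$, so no matching is needed. Isoperimetric profiles are treated in a similar way in [BP, NW].
- The refined Bochner inequality of Lemma 2.1 is of the kind used in [BQ]. The algebraic inequality which extends it to $N\le0$ appears in [M, §2].
- Comparing drifts on the two sides of the zero of an eigenfunction is a Sturm argument; see [BQ] and [HM, §3].
- The Liouville transformation of Section 4 is used in [PW, Kr, C], and [C] found through it the threshold $N=-1$. We replace the infinitesimal reflection argument of [C] by polarization [BS]. For related uses of reflection, see [HKK, AK].
- Section 5 combines a $P$-function [Sp] with a cutoff argument in the style of Yau [Y].

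**The structure of this work.** Section 2 fixes the setting. Section 3 reduces compact manifolds to models, and Section 4 finds the worst model. Section 5 treats manifolds without a diameter bound. Theorem 1.1 is assembled in Section 6.

## 2. The general setting

### 2.1 Facts about the manifold

Let $L:=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle$, and let $\nu$ be the outer unit normal. Integrals over $M$ are taken with respect to $\mu$. Convexity of the interior implies that the second fundamental form $\mathrm{II}$ of $\partial M$ is non-negative. Hence
$$\partial_\nu u=0\ \text{ on }\partial M\quad\Longrightarrow\quad\partial_\nu|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u)\le0. \tag{2.1}$$
By completeness, closed bounded sets are compact. There are also *cutoffs* $\chi\in C_c^\infty(M;[0,1])$ which equal $1$ on any given compact set and have $\|\nabla\chi\|_\infty$ as small as we wish.

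**Lemma 2.1.** *Assume $CD(K,N)$ and let $u$ be smooth. Where $p:=|\nabla u|>0$, put*
$$A:=\frac{\mathrm{Hess}\,u(\nabla u,\nabla u)}{p^2}=\frac{\langle\nabla p^2,\nabla u\rangle}{2p^2}.$$
*Then*
$$\tfrac12Lp^2\ \ge\ \langle\nabla u,\nabla Lu\rangle+Kp^2+A^2+\theta\,(Lu-A)^2. \tag{2.2}$$

*Proof.* Put $X:=\Delta u-A$ and $Y:=-\langle\nabla V,\nabla u\rangle$, so that $X+Y=Lu-A$. The Bochner formula reads
$$\tfrac12Lp^2=\langle\nabla u,\nabla Lu\rangle+\mathrm{Ric}_N(\nabla u,\nabla u)+|\mathrm{Hess}\,u|^2+\frac{Y^2}{N-n}.$$
Since $X$ is the trace of $\mathrm{Hess}\,u$ on $(\nabla u)^\perp$, we have $|\mathrm{Hess}\,u|^2\ge A^2+X^2/(n-1)$. Finally,
$$\frac{X^2}{n-1}+\frac{Y^2}{N-n}-\frac{(X+Y)^2}{N-1}=\frac{\big((N-n)X-(n-1)Y\big)^2}{(n-1)(N-n)(N-1)}\ge0 .$$
The cases $n=1$, $N=n$ and $N=\infty$ are immediate, because then $X=0$, $Y=0$ and $\theta=0$ respectively. ∎

### 2.2 The model class

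**Definition 2.2.** A *model* is a pair $(J,I)$, where $I$ is a compact interval and $J$ is a smooth positive function on $I$ whose *drift* $S:=-J'/J$ satisfies
$$S'=K+\theta S^2. \tag{2.3}$$
We set $\lambda^{\mathrm{mod}}:=\inf\{\Lambda(J,I):\ (J,I)\text{ is a model},\ |I|\le D\}$.

A model is itself a 1-dimensional CWRM with $\mathrm{Ric}_N=K$. For finite $N$, equation (2.3) says that $J=y^{N-1}$, where $y>0$ and $y''+\delta y=0$. For $N=\infty$ it says that $S=Kx+\mathrm{const}$. Up to translation, reflection and multiplication of $J$ by a constant, the maximal solutions are therefore the following.

**(a)** The density $J_0$, with drift $S_0=Ks_\delta/c_\delta$. The function $|S_0|$ is even and non-decreasing in $|x|$. This is the only solution unless $\delta<0$ or $K=0$. When $\delta>0$, $J_1$ is a multiple of a translate of $J_0$.

**(b)** If $\delta<0$ or $K=0$, put $k:=\sup|S_0|$, which equals $\sqrt{K(1-N)}$ or $0$ respectively. All remaining solutions satisfy $|S|\ge k$. For $N=\infty$ they are the constant drifts. For finite $N$ they are the constant drift $k$ and the density $J_1$, whose drift $S_1=(1-N)c_\delta/s_\delta$ decreases in absolute value from $\infty$ to $k$ on $(0,\infty)$.

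In particular, every model has $|I|<l$.

**Lemma 2.3.** *If $J$ is continuous, positive and integrable on an interval $I$, then $\Lambda(J,I)$ is the infimum of $\Lambda(J,I')$ over compact intervals $I'\subset I$.*

*Proof.* By cutting off and mollifying, $\Lambda(J,I)$ is the best constant in the inequality $\Lambda\min_c\int_I(f-c)^2J\le\int_If'^2J$ for bounded Lipschitz $f$. Extending $f$ from $I'$ by constants shows that $\Lambda(J,I)\le\Lambda(J,I')$. Conversely, for fixed $f$, both sides of the inequality on $I'$ converge to those on $I$ as $I'$ exhausts $I$. ∎

## 3. Reduction to the model class

**Theorem 3.1.** *If a compact CWRM satisfies $CDD(K,N,D)$, then $\Lambda(M)\ge\lambda^{\mathrm{mod}}$.*

We precede the proof with three lemmas. Put $\lambda:=\Lambda(M)>0$, and let $u$ be a smooth eigenfunction: $Lu=-\lambda u$ and $\partial_\nu u=0$. Its range is $[\alpha,\beta]$ with $\alpha<0<\beta$. Define the *gradient profile*
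$$P(t):=\max\{|\nabla u(x)|:\ u(x)=t\},\qquad t\in[\alpha,\beta].$$

### 3.1 The gradient profile

**Lemma 3.2.** *$P$ is continuous on $[\alpha,\beta]$, positive on $(\alpha,\beta)$, and zero at $\alpha$ and $\beta$.*

*Proof.* The gradient vanishes at the extrema of $u$, also on $\partial M$ by the Neumann condition. Compactness makes $P$ upper semi-continuous. If $P(t)>0$ is attained at $x$, the flow line of $\nabla u$ through $x$ stays in $M$ and crosses all nearby levels close to $x$. So $P$ is lower semi-continuous as well.

Suppose $P(t)=0$ for some $t\in[0,\beta)$. Then $1_{\{u>t\}}\nabla u$ is a Lipschitz vector field tangent to $\partial M$. The divergence theorem gives $0=\int_{\{u>t\}}Lu=-\lambda\int_{\{u>t\}}u<0$, which is absurd. For $t<0$, apply this to $-u$. ∎

**Lemma 3.3.** *Let $\varphi\in C^2$ touch $P$ from above at $t_0\in(\alpha,\beta)$, meaning that $\varphi\ge P$ near $t_0$ with equality at $t_0$. Then, at $t=t_0$,*
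$$\varphi\cdot\Big(\varphi'+\frac{\lambda t}\varphi\Big)'\ \ge\ K+\theta\Big(\varphi'+\frac{\lambda t}\varphi\Big)^2. \tag{3.1}$$

*Proof.* Let $P(t_0)$ be attained at $x$. The function $G:=p^2-\varphi(u)^2$ has a local maximum at $x$, so $\nabla G=0$ and $LG\le0$ there. This also holds if $x\in\partial M$. Indeed, maximality gives $\partial_\nu G\ge0$ and (2.1) gives $\partial_\nu G\le0$. Thus $\nabla G=0$, and $\mathrm{Hess}\,G$ is non-positive on a half-space of $T_xM$, hence on all of it.

At $x$ we have $p=\varphi$, and $\nabla G=0$ gives $A=\varphi\varphi'$. By $LG\le0$ and (2.2),
$$(\varphi\varphi''+\varphi'^2)\varphi^2-\lambda t\varphi\varphi'\ \ge\ (K-\lambda)\varphi^2+\varphi^2\varphi'^2+\theta(\lambda t+\varphi\varphi')^2 .$$
Division by $\varphi^2$ yields (3.1). ∎

Call a function $H$ of one variable *one-sided Lipschitz* if, locally, $H(t)+Ct$ is non-decreasing for some $C$. This property is preserved when we add a locally Lipschitz function, multiply by a positive locally Lipschitz function, or make an increasing $C^1$ change of variable. Such a function is differentiable a.e., and it is non-decreasing if $H'\ge0$ a.e.

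**Lemma 3.4.** *There are an interval $(a,b)\ni0$ with $b-a\le D$, a function $v\in C^{1,1}_{\mathrm{loc}}(a,b)$ and a one-sided Lipschitz function $T$ such that $v(0)=0$, $v'>0$, $v'\to0$ at both endpoints, and*
$$v''-Tv'=-\lambda v,\qquad T'\ge K+\theta T^2\qquad\text{a.e.} \tag{3.2}$$

*Proof.* Fix a compact subinterval of $(\alpha,\beta)$. There $P$ lies between two positive constants, so (3.1) implies $\varphi''\ge-C(1+\varphi'^2)$ at touching points, with a uniform $C>0$. Put $F:=e^{CP}$ and $C_1:=C^2\max F$. If $\psi=e^{C\varphi}$ touches $F$ from above, then at the touching point
$$\psi''=C\psi\,(\varphi''+C\varphi'^2)\ge-C_1 .$$
It follows that $F+C_1t^2$ is convex. Otherwise it would exceed one of its chords, a translate of that chord would touch it from above, and we would obtain a $\psi$ with $\psi''=-2C_1$.

Consequently $P$ is locally Lipschitz, and its right derivative $P'=F'/(CF)$ is one-sided Lipschitz. So is $H:=P'+\lambda t/P$. At a point $t_0$ where $P'$ is differentiable, apply Lemma 3.3 to the second-order Taylor polynomial of $P$ plus $\epsilon(t-t_0)^2$, and let $\epsilon\to0$. This gives
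$$PH'\ge K+\theta H^2\qquad\text{a.e.}$$

Now let $\xi(t):=\int_0^td\tau/P(\tau)$, and let $(a,b)$ be the image of $(\alpha,\beta)$ under $\xi$. Since $|\nabla u|\le P(u)$, the composition of $\xi$ with the truncation of $u$ to any $[t_1,t_2]\subset(\alpha,\beta)$ is 1-Lipschitz on $M$. Hence $b-a\le D$. Put $v:=\xi^{-1}$ and $T:=H\circ v$. Then $v'=P(v)$, and a.e. we have $v''=P'(v)v'$ and $T'=(PH')(v)$. Together with Lemma 3.2, this gives all the assertions. ∎

### 3.2 Proof of Theorem 3.1

Let $S$ solve (2.3) with $S(0)=T(0)$, and let $(a_*,b_*)$ be the part of $(a,b)$ on which it exists. The function
$$(T-S)\exp\Big(-\theta\int_0^x(T+S)\Big)$$
is one-sided Lipschitz, vanishes at $0$, and has non-negative derivative a.e. by (3.2). Hence $T\ge S$ for $x>0$, and $T\le S$ for $x<0$.

Fix $\lambda'>\lambda$. Put $J:=\exp(-\int_0^xS)$, and solve
$$(Jf')'=-\lambda'Jf,\qquad f(0)=0,\quad f'(0)=1 .$$
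We claim that $f'$ has a zero in $(0,b_*)$. Suppose not. Then $f$ is positive and increasing on $(0,b_*)$, and
$$0<Jf'=1-\lambda'\int_0^xJf$$
shows that $J$ is integrable there.

If $S$ blows up at $b_*$, then $N$ is finite and $y=J^\theta$ has a simple zero at $b_*$, so $J$ is comparable to $(b_*-x)^{N-1}$. Integrability excludes $N\le0$. Thus $N>1$ and $S\to+\infty$, and then $S\le T$ forces $b_*=b$. Whether or not $S$ blows up, we conclude that $b_*=b$ and that $S$ is bounded below on $(0,b)$. Therefore $(Jf)'=Jf'-SJf\le1+CJf$, and $Jf$ is bounded on $(0,b)$.

The Wronskian $R:=J(v'f-vf')$ vanishes at $0$ and satisfies
$$R'=J\big((T-S)v'f+(\lambda'-\lambda)vf\big)>0\qquad\text{a.e. on }(0,b).$$
So $Jfv'\ge R$ stays away from $0$ as $x\to b$. This contradicts $v'\to0$ and proves the claim.

By reflection, $f'$ also has a zero in $(a_*,0)$. The two zeros bound a compact interval $I$ with $|I|<D$, and $\lambda'$ is a non-zero Neumann eigenvalue of the model $(J,I)$. Hence $\lambda^{\mathrm{mod}}\le\lambda'$. Let $\lambda'\downarrow\lambda$. ∎

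## 4. The optimization problem over the model class

**Theorem 4.1.** *Let $(J,I)$ be a model with $|I|=d$.*

1. *If $N\le-1$ or $N>1$, then $\Lambda(J,I)\ge\Lambda(J_0,[-\frac d2,\frac d2])$.*
2. *If $-1\le N\le0$, then $\Lambda(J,I)\ge\Lambda(J_1,[\epsilon,\epsilon+d])$ for all sufficiently small $\epsilon>0$.*

The proof uses two lemmas about the lowest Dirichlet eigenvalue
$$E(W,I):=\min_{0\ne w\in H_0^1(I)}\frac{\int(w'^2+Ww^2)}{\int w^2}.$$

**Lemma 4.2.** *Every model satisfies*
$$\Lambda(J,I)=E\Big(\frac K2+\gamma S^2,\ I\Big),\qquad \gamma:=\frac14+\frac\theta2=\frac{N+1}{4(N-1)}. \tag{4.1}$$

*Proof.* By (2.3), the potential equals $W:=S'/2+S^2/4$. If $f''-Sf'=-\lambda f$, then $w:=\sqrt J\,f'$ solves $-w''+Ww=\lambda w$. Thus non-constant Neumann eigenfunctions give Dirichlet eigenfunctions with the same eigenvalue.

Conversely, every Dirichlet eigenvalue $\lambda$ is positive, since $\int(w'^2+Ww^2)=\int(w'-Sw/2)^2$. If $w$ is its eigenfunction and $z:=w/\sqrt J$, then $f:=(Sz-z')/\lambda$ satisfies $f'=z$ and $f''-Sf'=-\lambda f$. ∎

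**Lemma 4.3.** *Let $W$ be even and continuous on $(-\frac l2,\frac l2)$, and put $I_s:=[s-\frac d2,s+\frac d2]$ for $0\le s<\frac{l-d}2$. If $W$ is non-decreasing (resp. non-increasing) in $|x|$, then $E(W,I_s)$ is non-decreasing (resp. non-increasing) in $s$.*

*Proof.* Write two centres as $c\pm\tau$ with $c\ge\tau>0$, and put $W_\pm(x):=W(x\pm\tau)$. Then $E(W,I_{c\pm\tau})=E(W_\pm,I_c)$ and $W_+(-x)=W_-(x)$.

Given $0\le w\in H^1_0(I_c)$, extended by zero, define
$$w^\#(x):=\begin{cases}\max\{w(x),w(-x)\}&x\ge0,\\ \min\{w(x),w(-x)\}&x<0.\end{cases}$$
If $x\ge0$ and $-x\in I_c$, then $x\in I_c$, so $w^\#\in H_0^1(I_c)$. Passing from $w$ to $w^\#$ preserves $\int w^2$ and $\int w'^2$. Pairing $x$ with $-x$ gives
$$\int W_\pm w^2-\int W_\mp(w^\#)^2=\pm\int_{I_c\cap(0,\infty)}(W_+-W_-)(x)\,\big(w(x)^2-w(-x)^2\big)_+\,dx .$$
For $x>0$ we have $|x+\tau|\ge|x-\tau|$. If $W$ is non-decreasing in $|x|$, the upper signs give $E(W_+,I_c)\ge E(W_-,I_c)$. If $W$ is non-increasing, the lower signs give the reverse inequality. ∎

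*Proof of Theorem 4.1.* We use (4.1) and the list in Subsection 2.2.

1. Here $\gamma\ge0$. For a model of type (a), apply Lemma 4.3. For a model of type (b), use the pointwise bounds $\gamma S^2\ge\gamma k^2\ge\gamma S_0^2$.

2. Here $\gamma\le0$. If $\delta>0$, the model is equivalent to $(J_0,I_s)$ with $0\le s<\frac{l-d}2$, while $(J_1,[\epsilon,\epsilon+d])$ corresponds to the centre $\frac{l-d}2-\epsilon$. Apply Lemma 4.3.

   If $\delta\le0$, then either $|S|\le k$ on $I$, or the model is equivalent to $(J_1,[\epsilon_0,\epsilon_0+d])$ for some $\epsilon_0>0$. Since $|S_1|$ decreases to $k$, for small $\epsilon$ the potential on $I$ dominates pointwise the potential of $J_1$ on $[\epsilon,\epsilon+d]$. ∎

## 5. Estimates without a diameter bound

For $K>0$, put $\lambda_*:=\frac{KN}{N-1}$ if $N\le-1$ or $N>1$, and $\lambda_*:=\frac{K(1-N)}4$ if $-1\le N\le0$. The two expressions agree at $N=-1$.

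**Theorem 5.1.** *If a CWRM satisfies $CD(K,N)$ with $K>0$, and $N\le0$ or $N=\infty$, then $\Lambda(M)\ge\lambda_*$.*

*Proof.* The condition $CD(K,\infty)$ implies $CD(K,N)$ for every $N<0$, so the case $N=\infty$ follows by letting $N\to-\infty$. Assume then that $m:=1-N\ge1$, and suppose that $\Lambda(M)<\lambda<\lambda_*$. Put
$$\kappa:=\frac{\lambda}{\max\{1,m-1\}},\qquad \eta:=K\Big(1-\frac\lambda{\lambda_*}\Big)>0 .$$
Checking $m\le2$ and $m\ge2$ separately, we find
$$\max\Big\{\lambda+\kappa,\ \frac{(\lambda+\kappa)^2}{m\kappa}\Big\}=K-\eta. \tag{5.1}$$

**Step 1: a bounded substitute for the eigenfunction.** Choose $f\in C_c^\infty(M)$ with mean zero and Rayleigh quotient below $\lambda$. Choose a cutoff $\rho$ which equals $1$ on $\operatorname{supp}f$ and satisfies $\lambda|\nabla\rho|\le\eta\sqrt\kappa/2$. Minimize $\int|\nabla u|^2$ over $u\in H^1_{\mathrm{loc}}(M)$ subject to
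$$\int\rho u=0,\qquad\int\rho u^2=1 .$$
By local Poincaré inequalities and connectedness, a minimizing sequence is bounded in $H^1$ on compact sets. Rellich's theorem provides a minimizer $u$. Testing with $f$ shows that the minimum $\lambda_0$ is below $\lambda$. By elliptic regularity, every minimizer is smooth and satisfies
$$Lu=-qu,\qquad\partial_\nu u=0,\qquad\text{where }q:=\lambda_0\rho\in[0,\lambda].$$
Truncation at $\pm\max_{\operatorname{supp}\rho}|u|$ preserves the constraints and does not increase the energy, so we may assume that $u$ is bounded. The constraints force $u$ to change sign.

**Step 2: a differential inequality.** Put $p:=|\nabla u|$ and $Q:=p^2-\kappa u^2$. On $\{Q>0\}$ we have $\sqrt\kappa\,|u|<p$ and
$$A=\kappa u+B,\qquad\text{where } B:=\frac{\langle\nabla Q,\nabla u\rangle}{2p^2},\quad |uB|\le\frac{|\nabla Q|}{2\sqrt\kappa}.$$
With $\sigma:=q+\kappa$, inequality (2.2) and the identity $\frac12Lu^2=p^2-qu^2$ give
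$$\tfrac12LQ\ \ge\ Kp^2-\sigma Q-\frac{\sigma^2}{m\kappa}\,\kappa u^2+2\Big(\kappa-\frac\sigma m\Big)uB+\Big(1-\frac1m\Big)B^2-u\langle\nabla q,\nabla u\rangle .$$
Since $Q+\kappa u^2=p^2$, (5.1) shows that the first three terms add up to at least $\eta p^2$. The coefficient of $B^2$ is non-negative, and the last term is at least $-\eta p^2/2$. Hence
$$LQ\ge\eta Q-C|\nabla Q|\qquad\text{on }\{Q>0\}.$$
For a sufficiently large integer $r\ge3$, the $C^2$ function $h:=Q_+^r$ therefore satisfies
$$Lh\ \ge\ rQ_+^{r-2}\big(\eta Q^2-CQ|\nabla Q|+(r-1)|\nabla Q|^2\big)\ \ge\ h\qquad\text{on }M .$$
Moreover $\partial_\nu h\le0$, by (2.1).

**Step 3: $Q\le0$.** For $\zeta\in C_c^\infty(M)$ put $z:=\zeta h$. Integrating $Lh\ge h$ against $\zeta^2h$ gives
$$\int\big(|\nabla z|^2+z^2\big)\le\int h^2|\nabla\zeta|^2 .$$
Integrating $Lu=-qu$ against $uz^2$ gives
$$\int p^2z^2=\int qu^2z^2-2\int uz\langle\nabla u,\nabla z\rangle\le\frac12\int p^2z^2+(\lambda+2)\|u\|_\infty^2\int\big(|\nabla z|^2+z^2\big).$$
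Since $Q\le p^2$, these two estimates imply
$$\int Q_+^{2r+1}\zeta^2\le C\int Q_+^{2r}|\nabla\zeta|^2,$$
with $C$ independent of $\zeta$. Take $\zeta=\chi^{2r+1}$ for a cutoff $\chi$, and put $G:=\chi^2Q_+$. Then
$$\int G^{2r+1}\le C'\|\nabla\chi\|_\infty^2\int G^{2r}\le C'\|\nabla\chi\|_\infty^2\Big(\mu(M)+\int G^{2r+1}\Big).$$
Keep $\chi=1$ on a given compact set and let $\|\nabla\chi\|_\infty\to0$. Since $\mu(M)<\infty$, we obtain $Q_+=0$ on that set.

Thus $|\nabla u|\le\sqrt\kappa\,|u|$ on $M$. Since $u$ vanishes somewhere, Gronwall's inequality along paths gives $u\equiv0$, a contradiction. ∎

## 6. Sharp estimates: proof of Theorem 1.1

### 6.1 The value of $\lambda^{\mathrm{mod}}$

We first show that $\lambda^{\mathrm{mod}}$ equals the corresponding entry of the table.

**The case $D\ge l$, $K\le0$.** Here $J_0$ has infinite mass on $(-\frac l2,\frac l2)$. Indeed, either $l=\infty$ and $J_0\ge1$, or $J_0=\cos^{N-1}(\sqrt\delta x)$ with $N\le0$. Test $(J_0,[-R,R])$ with the odd function obtained by truncating $x$ at $\pm R_0$, for a fixed $R_0\in(0,\frac l2)$. As $R\to l/2$, its energy stays constant and its $L^2$ norm diverges. So $\lambda^{\mathrm{mod}}=0$.

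**The remaining entries.** If $N\le-1$ or $N>1$, Theorem 4.1(1) and Lemma 2.3 show that $\lambda^{\mathrm{mod}}$ is the Poincaré constant of $J_0$ on the symmetric interval of length $\min\{D,l\}$. For $K=0$ we have $J_0=1$, and this constant is $\pi^2/D^2$.

If $-1\le N\le0$, Theorem 4.1(2) and Lemma 2.3 show that every model with $|I|\le D$ satisfies
$$\Lambda(J,I)\ \ge\ \Lambda(J_1,[\epsilon,\epsilon+D])\ \ge\ \lambda^{\mathrm{mod}}\qquad\text{for all small }\epsilon>0,$$
where the interval is $[\epsilon,\infty)$ if $D=\infty$. Since $\Lambda(J,I)$ can be arbitrarily close to $\lambda^{\mathrm{mod}}$, the middle term converges to $\lambda^{\mathrm{mod}}$ as $\epsilon\to0$.

**The explicit values for $D\ge l$, $K>0$.** We must show that $\lambda^{\mathrm{mod}}=\lambda_*$.

Let $-1\le N\le0$. Theorem 5.1, applied to the models, gives $\lambda^{\mathrm{mod}}\ge\lambda_*$. By (4.1), the model with constant drift $k$ and length $d$ has Poincaré constant $k^2/4+\pi^2/d^2$. This tends to $\lambda_*$ as $d\to\infty$.

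Let $N<-1$ or $N>1$. The odd function $f:=s_\delta$ solves $f''-S_0f'=-\lambda_*f$. Hence $\sqrt{J_0}\,f'$ is a positive solution of $-w''+Ww=\lambda_*w$, with $W=\frac K2+\gamma S_0^2$. Sturm's comparison theorem and (4.1) give $\Lambda(J_0,[-R,R])\ge\lambda_*$ for all $R<l/2$. On the other hand,
$$\int_{-R}^Rf'^2J_0=\lambda_*\int_{-R}^Rf^2J_0+2(J_0ff')(R).$$
The function $J_0ff'$ equals $s_\delta c_\delta^N$, or $xe^{-Kx^2/2}$ if $N=\infty$, and so it tends to $0$ as $R\to l/2$. Thus $\lambda^{\mathrm{mod}}=\lambda_*$.

We have shown that $\lambda^{\mathrm{mod}}=\lambda_{K,N,D}$ in all cases. Since $\lambda^{\mathrm{mod}}$ is non-increasing in $D$, it is at least $\lambda_*>0$ whenever $K>0$.

### 6.2 The inequality and its sharpness

If $M$ is compact, Theorem 3.1 gives $\Lambda(M)\ge\lambda_{K,N,D}$.

If $M$ is not compact, then $D=\infty$. For $K\le0$ the bound is $0$. For $K>0$, and $N\le0$ or $N=\infty$, it is Theorem 5.1.

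The remaining case, $K>0$ and $1<N<\infty$, cannot occur for non-compact $M$, by the weighted Bonnet–Myers theorem [Q]. Indeed, consider a unit-speed minimizing geodesic in the interior of $M$, and a function $\phi$ vanishing at its endpoints. The second variation formula and $CD(K,N)$ give
$$K\int\phi^2\le\int\Big((n-1)\phi'^2-2V'\phi\phi'-\frac{V'^2\phi^2}{N-n}\Big)\le(N-1)\int\phi'^2 .$$
So the geodesic has length at most $l$, and $M$ is compact.

Finally, every model with $|I|\le D$ is a CWRM satisfying $CDD(K,N,D)$. Hence no constant larger than $\lambda^{\mathrm{mod}}=\lambda_{K,N,D}$ is a valid lower bound. ∎
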